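\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Lie}{\mathbb L}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{On the cube normalized symplectic capacities of the Lie ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutt, Pereira and Ramos conjectured that all cube normalized symplectic capacities agree on convex domains. We show that this is false in $\C^n$ for every $n\ge3$. The Lie ball is a counterexample, and there are real analytic counterexamples arbitrarily $C^\infty$-close to the round ball. The proof sets the Ekeland-Hofer capacities against a sharp non-squeezing theorem obtained with coefficients of positive characteristic. We give applications to embeddings into ellipsoids.
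\end{abstract}
\subjclass[2020]{Primary 53D35. Secondary 53D05, 37J46}
\keywords{Ekeland-Hofer capacities, cube capacity, Lie ball, non-squeezing.}
\maketitle

\section{Introduction and Main Result}

Gromov's non-squeezing theorem \cite{G85} allows one to normalize a symplectic capacity so that it takes the same value on a ball and on the cylinder circumscribed to it. It was long expected that all capacities normalized in this way agree on convex domains. This statement, the strong Viterbo conjecture, was refuted by Haim-Kislev and Ostrover \cite{HO24}. It does hold for convex domains invariant under multiplication by $e^{i\theta}$ \cite{GHR22}, and for all domains $C^2$-close to the ball \cite{ABE}.

The higher capacities of Ekeland and Hofer \cite{EH90} and of Gutt and Hutchings \cite{GH18} single out a different pair of models. These are the cube and the non-disjoint union of cylinders,
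\[
P(a):=\big\{z\in\C^n \,\big|\, \max_j\pi|z_j|^2<a\big\},\qquad
N(a):=\big\{z\in\C^n \,\big|\, \min_j\pi|z_j|^2<a\big\}.
\]
Their $k$-th Gutt-Hutchings capacities are $ka$ and $(k+n-1)a$. Letting $k\to\infty$, one finds that $P(a)$ embeds symplectically into $N(b)$ only if $a\le b$ \cite{GH18}. Gutt, Pereira and Ramos \cite{GPR} call a capacity $c$ \emph{cube normalized} if $c(P(1))=c(N(1))=1$. The smallest and the largest such capacities are
\[
c_\Box(\Omega):=\sup\{a\,|\,P(a)\hookrightarrow\Omega\},\qquad
c^N(\Omega):=\inf\{a\,|\,\Omega\hookrightarrow N(a)\},
\]
where the arrow denotes a symplectic embedding. Another example is the Lagrangian capacity $c_L$ of Cieliebak and Mohnke \cite{CM18}.

It is proved in \cite{GPR} that $c_\Box=c^N$ on monotone toric domains of any dimension. By a theorem of Ramos \cite{R17}, this covers the real bidisc, whose first three Ekeland-Hofer capacities were computed by Baracco, Fassina and Pinton \cite{BFP}. In analogy with the strong Viterbo conjecture, it is conjectured in \cite{GPR} that all cube normalized capacities agree on convex domains. The purpose of this paper is to disprove that conjecture.

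Write $z\cdot w=\sum_j z_jw_j$, and call $\sigma\in\C^n$ \emph{null} if $\sigma\cdot\sigma=0$. The \emph{Lie norm} and the \emph{Lie ball} are
\begin{equation}\label{lie}
\|z\|_L:=\max\big\{|z\cdot\sigma| \,\big|\, \sigma \text{ null},\ |\sigma|=1\big\},\qquad
\Lie:=\big\{z\in\C^n\,\big|\,\pi\|z\|_L^2<1\big\}.
\end{equation}
Our main result is the following (see Theorems \ref{thmLie} and \ref{thmnear}).

\begin{maintheorem}
Let $n\ge3$. Then
\[
c_\Box(\Lie)\le\frac1{n-1}<\frac2n=c^N(\Lie).
\]
Moreover, $c_\Box<c^N$ holds for some real analytic strongly convex domains that are invariant under multiplication by $e^{i\theta}$ and arbitrarily $C^\infty$-close to the ball.
\end{maintheorem}

Thus the conjecture fails even in the two situations, recalled above, in which the strong Viterbo conjecture is true.

The upper bound for $c_\Box$ comes from the Ekeland-Hofer capacities. As in \cite{BFP}, we use Hamiltonians modeled on the gauge function and look at the Fourier coefficients of a sum of squares. The main new ingredient is the lower bound for $c^N$. It follows from a sharp non-squeezing theorem (Theorem \ref{thmcone}) for the cone
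\begin{equation}\label{cone}
\mathcal C(\rho):=\big\{e^{i\theta}x\,\big|\,\theta\in\R,\ x\in\R^n,\ \pi|x|^2\le\rho\big\}.
\end{equation}
This set has dimension $n+1$ and lies in the closed ball of capacity $\rho$. We show that it is exactly as hard to squeeze into $N(a)$ as that ball. To prove this we compare a Hamiltonian supported near the cone with a time-dependent quadratic one. The comparison breaks the circle symmetry of the loop space, but it preserves a cyclic subgroup of prime order $p$, and $p$ can be taken arbitrarily large.

The minimax values that we use are those of Viterbo \cite{V92}. Cyclic groups of prime order were used for contact non-squeezing by Chiu \cite{C17} and Fraser \cite{F16}, and with generating functions by Fraser, Sandon and Zhang \cite{FSZ}. Capacities with finite coefficients appear in the work of Zhang \cite{Z21}, and torsion phenomena for convex domains in that of Deutsch \cite{D26}.

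Our method leaves two questions open. It says nothing about the conjecture for $n=2$. It also does not decide the weaker equality $c_\Box=c_L$ for convex domains, which is the part of the conjecture recalled in \cite{Ch26}.

The paper is organized as follows. Section \ref{secback} collects the background material. In Section \ref{secfin} we pass to a finite-dimensional space of loops and define a minimax value for each odd prime. The Main Theorem is proved in Section \ref{secmain}, and Section \ref{secapp} contains applications.

\section{Background}\label{secback}

\subsection{Basic definitions and notations}
We give $\C^n$ the symplectic form $\sum_j dx_j\wedge dy_j$ and write $|z|$ for the Euclidean norm. For $a_1,\dots,a_n\in(0,\infty]$ let
\[
E(a_1,\dots,a_n):=\Big\{z\in\C^n\,\Big|\,\sum_j\pi|z_j|^2/a_j<1\Big\},\qquad B(a):=E(a,\dots,a).
\]
Directly from the definitions,
\begin{equation}\label{EN}
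E(a_1,\dots,a_n)\subset N(a)\qquad\text{for}\quad \frac1a=\sum_j\frac1{a_j}.
\end{equation}

We will use the extension after restriction principle (see \cite{EH89} and \cite[Proposition 1.7]{S05}). It states that a symplectic embedding of a neighborhood of a compact star-shaped set agrees, near that set, with the time-one map of a compactly supported Hamiltonian isotopy of $\C^n$.

Let $E$ be the Hilbert space of loops $z(t)=\sum_{j\in\Z}z_je^{2\pi ijt}$, with $z_j\in\C^n$ and $\sum|j||z_j|^2<\infty$. We call $j$ the \emph{frequency} of the term $z_je^{2\pi ijt}$, and we denote the $L^2$-norm by $\|z\|_2$. The circle $\R/\Z$ acts on $E$ by shifting time. The action of a loop and the action functional of a Hamiltonian $H$ are
\[
\A(z):=\pi\sum_jj|z_j|^2,\qquad \A_H(z):=\A(z)-\int_0^1H(z(t))\,dt .
\]
The critical points of $\A_H$ are the $1$-periodic solutions of $\dot z=i\nabla H(z)$.

\subsection{The Lie ball}
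The null vectors span $\C^n$ for $n\ge2$, so \eqref{lie} defines a complex norm and $\Lie$ is convex.

\begin{lemma}\label{lemlie}
For every $z\in\C^n$ we have $\frac12|z|^2\le\|z\|_L^2\le|z|^2$. The first inequality is an equality if $z\in\R^n$. In particular $B(1)\subset\Lie\subset B(2)$, and $\mathcal C(\rho)\subset\Lie$ for $\rho<2$.
\end{lemma}
\begin{proof}
The second inequality is Cauchy-Schwarz. The null unit vectors are the vectors $\sigma=(e_1-ie_2)/\sqrt2$, with $e_1,e_2\in\R^n$ orthonormal. For real $z$ this gives $|z\cdot\sigma|^2\le\frac12|z|^2$. For general $z$, multiply by a phase so that $z\cdot z$ is real. Then $z=se_1+ite_2$ for some orthonormal pair and some $s,t\ge0$. Hence $z\cdot\sigma=(s+t)/\sqrt2\ge|z|/\sqrt2$.
\end{proof}

\subsection{Ekeland-Hofer symplectic capacities}
We follow \cite{EH90}. Let $\alpha$ denote the Fadell-Rabinowitz index of a metric space with a circle action \cite{FR78}. It has the following properties.
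\begin{itemize}
\item If there is an equivariant map $X\to\C^d\setminus\{0\}$, for a linear action on $\C^d$ with non-zero weights, then $\alpha(X)\le d$.
\item Every closed invariant subset has a closed invariant neighborhood of the same index.
\item $\alpha(X_1\cup X_2)\le\alpha(X_1)+\alpha(X_2)$ for closed invariant sets $X_1,X_2$.
\end{itemize}
Let $S^+$ be the unit sphere in the space of loops with only positive frequencies. Ekeland and Hofer introduce a group $\Gamma$ of equivariant homeomorphisms of $E$, whose precise form we will not need. The \emph{pseudoindex} of an invariant set $W\subset E$ is
\[
\ind(W):=\min_{h\in\Gamma}\alpha\big(h(W)\cap S^+\big).
\]
By \cite[Proposition 1]{EH90}, the space of loops with frequencies at most $d\ge 1$ has pseudoindex $nd$.

A smooth $H\ge0$ is \emph{admissible} for a bounded set $\Omega$ if it vanishes near $\overline\Omega$ and equals $\tau\pi|z|^2$ outside a compact set, for some non-integer $\tau>1$. The $k$-th Ekeland-Hofer capacity is
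\[
c_k(\Omega):=\inf\big\{\sup\nolimits_W\A_H\,\big|\,H\text{ admissible for }\Omega,\ \ind(W)\ge k\big\}.
\]
For an unbounded set one takes the supremum over its bounded subsets. The $c_k$ are non-decreasing in $k$, monotone under inclusion, homogeneous of degree two, and invariant under compactly supported Hamiltonian diffeomorphisms. It is shown in \cite{EH90} that $c_k(P(a))=ka$. It is also shown there that $c_k(E(a_1,\dots,a_n))$ is the $k$-th smallest of the positive multiples of the $a_j$, counted with repetitions. The formula for the cube and the extension principle give
\begin{equation}\label{cubebound}
c_\Box(\Omega)\le c_k(\Omega)/k\qquad\text{for every }k\ge1 .
\end{equation}

\section{Approximation with finite-dimensional spaces}\label{secfin}

Throughout this section we fix an odd prime $p$, a number $0<\varepsilon<\frac12$, and an integer $\ell\ge1$. Write $E=V\oplus W^+\oplus W^-$, where the three summands consist of the loops with frequencies $|j|\le\ell$, $j>\ell$ and $j<-\ell$ respectively. Let $\mathcal H$ be the set of smooth Hamiltonians
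\[
H(z)=\varepsilon\pi|z|^2+H_0(z)
\]
such that $H_0$ and each of its derivatives are bounded, and $\|d^2H\|\le\pi\ell$ everywhere.

We first recall the saddle point reduction of Amann and Zehnder \cite{AZ80}. For $H\in\mathcal H$ the functional $\A_H$ is smooth on $E$ (see \cite[Appendix A.3]{HZ94}). The bound on $d^2H$ makes it uniformly convex along $W^+$ and uniformly concave along $W^-$. For each $z\in V$ there is therefore a unique saddle point in $z+W^++W^-$, and it depends smoothly on $z$ by the implicit function theorem. We set
\begin{equation}\label{reduction}
a_H(z):=\min_{w^+\in W^+}\ \max_{w^-\in W^-}\A_H(z+w^++w^-),\qquad z\in V.
\end{equation}
This function is smooth and invariant under time shifts. Its critical points correspond bijectively to those of $\A_H$, with the same critical values. For $H_0=0$ it is the non-degenerate quadratic form
\[
q(z):=\pi\sum_{|j|\le\ell}(j-\varepsilon)|z_j|^2 .
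\]
In general, $a_H-q$ and its gradient are bounded. Hence $a_H$ satisfies the Palais-Smale condition and has a compact set of critical points.

The Hessian of $a_H$ at a critical point is obtained from that of $\A_H$ by the same formula \eqref{reduction}. Taking $w^+=0$, we see that
\begin{equation}\label{hess}
d^2\A_H<0\ \text{ on }\ V'\oplus W^-,\quad V'\subset V\qquad\Longrightarrow\qquad d^2a_H<0\ \text{ on }\ V'.
\end{equation}

Let $V^{\le0}\subset V$ be the subspace of loops with frequencies $j\le0$. It is a maximal negative subspace of $q$. We put
\[
\nu:=\dim_\R V^{\le0}=2n(\ell+1),\qquad D:=n(p-1).
\]
The group $\Z_p=\Z/p\Z$ acts on $V$ through the shift $t\mapsto t+1/p$, and on the sphere $S^{D+1}\subset\C^{D/2+1}$ by scalar multiplication. The quotient
\[
X:=(S^{D+1}\times V)/\Z_p
\]
is a vector bundle over the lens space $M=S^{D+1}/\Z_p$. We regard $q$ and $a_H$ as functions on $X$.

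All cohomology groups will have coefficients in $\F_p$. Since $p$ is odd, the bundle over $M$ associated to any real representation of $\Z_p$ is orientable. Let $u$ be a generator of $H^2(M)$, so that $u^{D/2}\ne0$. A representation of dimension $D$ without non-zero fixed vectors is a sum of $D/2$ non-trivial complex characters. The Euler class of its bundle is thus a non-zero multiple of $u^{D/2}$.

Let $X_-:=\{q\le-\Lambda\}$, with $\Lambda>0$ large. The pair $(X,X_-)$ is homotopy equivalent to the pair formed by the disc and sphere bundles with fiber $V^{\le0}$. Let $\vartheta\in H^\nu(X,X_-)$ be the Thom class, and set
\[
\mu:=u^{D/2}\smile\vartheta\in H^{\nu+D}(X,X_-).
\]
For $H\in\mathcal H$ we define
\[
\kappa(H):=\inf\big\{\lambda\in\R\,\big|\,\mu\text{ has non-zero restriction to }(\{a_H\le\lambda\},X_-)\big\}.
\]
Here $\Lambda$ is taken so large that $X_-\subset\{a_H\le\lambda\}$. Increasing $\Lambda$ further does not change the cohomology groups involved.

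The number $\kappa(H)$ is finite. Indeed, $a_H$ is bounded above on the subbundle with fiber $V^{\le0}$, on which $\mu$ does not vanish. On the other hand, for $\lambda\ll0$ the sublevel set lies in $\{q<0\}$, and $H^*(\{q<0\},X_-)=0$.

The next proposition adapts the standard properties of minimax values \cite{V92} to our setting.

\begin{proposition}\label{propkappa}
Let $H,G\in\mathcal H$.
\begin{enumerate}
\item If $H\le G+b$ for a constant $b$, then $\kappa(H)\ge\kappa(G)-b$.
\item The function $a_H$ has a critical point with value $\kappa(H)$ and Morse index at most $\nu+D$.
\item Let $(\varphi_s)_{s\in[0,1]}$ be a compactly supported Hamiltonian isotopy such that $G\circ\varphi_s^{-1}\in\mathcal H$ for all $s$. Then $\kappa(G\circ\varphi_1^{-1})=\kappa(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), note that $a_H\ge a_G-b$ by \eqref{reduction}.

For (2), write $\kappa=\kappa(H)$. The Morse index of a critical point is the same on $V$ and on $X$. Suppose that every critical point at level $\kappa$ has index larger than $\nu+D$. By compactness, the same holds for all critical points with values in an interval $[\lambda_-,\lambda_+]$, where $\lambda_-<\kappa<\lambda_+$. By Sard's theorem we may assume that $\lambda_\pm$ are regular values.

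A $C^2$-small perturbation, supported near these critical points, turns $a_H$ into a Morse function on $\{\lambda_-\le a_H\le\lambda_+\}$ whose critical points there still have index larger than $\nu+D$. Hence
\[
H^{\nu+D}\big(\{a_H\le\lambda_+\},\{a_H\le\lambda_-\}\big)=0 .
\]
By the exact sequence of the triple, restriction from $(\{a_H\le\lambda_+\},X_-)$ to $(\{a_H\le\lambda_-\},X_-)$ is injective in degree $\nu+D$. This contradicts the definition of $\kappa$.

For (3), the map $\varphi_s$ carries the $1$-periodic orbits of $G$ to those of $G\circ\varphi_s^{-1}$ and preserves their actions. By (1) and (2), the function $s\mapsto\kappa(G\circ\varphi_s^{-1})$ is continuous and takes its values among the critical values of $a_G$. These form a set of measure zero, so the function is constant.
\end{proof}

Lower bounds for $\kappa$ will come from the following linking statement.

\begin{lemma}\label{lemlink}
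Let $\ell>p/2$, and let $F\subset V$ be a $\Z_p$-invariant real subspace. Assume that $q$ is positive definite on $F$, and that the projection onto the frequencies $j>p/2$ maps $F$ bijectively onto the space of all loops in $V$ with such frequencies. If $a_H\ge T$ on $F$, then $\kappa(H)\ge T$.
\end{lemma}
\begin{proof}
Since $q>0$ on $F\setminus\{0\}$, we have $F\cap V^{\le0}=0$. The projection in the statement is equivariant. Therefore $V/(F\oplus V^{\le0})$ is isomorphic, as a real representation of $\Z_p$, to the space of loops with frequencies $1,\dots,(p-1)/2$. This space has dimension $D$ and no non-zero fixed vectors. Its Euler class $e$ is a non-zero multiple of $u^{D/2}$.

Let $X_F\subset X$ be the subbundle with fiber $F$, which is disjoint from $X_-$. The Thom class of the quotient bundle, whose fiber is $V/F$, pulls back to a class
\[
\vartheta_F\in H^{\nu+D}(X,X\setminus X_F).
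\]
Since $V^{\le0}$ injects into $V/F$, the restriction of $\vartheta_F$ to $(X,X_-)$ is $\pm e\smile\vartheta$, a non-zero multiple of $\mu$. For $\lambda<T$ the set $\{a_H\le\lambda\}$ is contained in $X\setminus X_F$. Hence $\vartheta_F$, and with it $\mu$, restricts to zero on $(\{a_H\le\lambda\},X_-)$.
\end{proof}

\section{The symplectic capacities of the Lie ball}\label{secmain}

We begin with the Ekeland-Hofer capacities. The next proposition treats a family of domains that interpolates between the Lie ball and the round ball.

\begin{proposition}\label{propEH}
Let $n\ge2$, and let $m\ge0$ and $d\ge1$ be integers. Set
\[
r(z):=\pi\big(m|z|^2+d\|z\|_L^2\big).
\]
Then $c_k(\{r<1\})\le1$ for $k=nm+(n-2)d+1$.
\end{proposition}
\begin{proof}
Let $Y\subset E$ be the space of loops with frequencies at most $m+d$, so that $\ind(Y)=n(m+d)$. To $z\in Y$ we associate the loop
\[
y(t):=\sum_{j=1}^d j\,z_{m+j}\,e^{2\pi i(m+j)t}.
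\]
The scalar function $y(t)\cdot y(t)$ has frequencies $2m+2,\dots,2m+2d$. Its Fourier coefficients define a continuous map $\Phi\colon Y\to\C^{2d-1}$, equivariant for an action with non-zero weights. Let $W:=\Phi^{-1}(0)$.

We claim that $\ind(W)\ge k$. Given $h\in\Gamma$, put $Z:=h(Y)\cap S^+$ and $Z':=h(W)\cap S^+$. Choose a closed invariant neighborhood $O$ of $Z'$ in $Z$ with $\alpha(O)=\alpha(Z')$. The map $\Phi\circ h^{-1}$ has no zeros on the closure of $Z\setminus O$. Hence
\[
n(m+d)\le\alpha(Z)\le\alpha(Z')+2d-1,
\]
that is, $\alpha(Z')\ge k$. This proves the claim.

Now let $z\in W$, and put $\Sigma:=\sum_{j=1}^dj|z_{m+j}|^2$. For every $t$ the vector $\overline{y(t)}$ is null, so $|z(t)\cdot\overline{y(t)}|\le\|z(t)\|_L\,|y(t)|$. We also have $\|y\|_2^2\le d\,\Sigma$. Therefore
\[
\Sigma=\int_0^1z\cdot\bar y\,dt\le\Big(\int_0^1\|z\|_L^2\,dt\Big)^{1/2}(d\,\Sigma)^{1/2},
\]
and so $\Sigma\le d\int_0^1\|z\|_L^2\,dt$. It follows that
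\[
\A(z)\le m\pi\|z\|_2^2+\pi\Sigma\le\int_0^1r(z(t))\,dt .
\]
For every $\eta>0$ there is a Hamiltonian $H$, admissible for $\{r<1\}$, with $H\ge r-1-\eta$. It satisfies $\A_H\le1+\eta$ on $W$, and the conclusion follows.
\end{proof}

We turn to the non-squeezing theorem for the cone \eqref{cone}. It rests on two estimates for $\kappa$. The first concerns Hamiltonians adapted to the cone.

\begin{lemma}\label{lemlow}
Let $U$ be an open neighborhood of $\mathcal C(\rho)$, let $p$ and $\varepsilon$ be as in Section \ref{secfin}, and put $T:=(\frac p2-2\varepsilon)\rho$. There is a function $\chi\in C_c^\infty(U)$ with $0\le\chi\le T$ such that $G:=\varepsilon\pi|z|^2-\chi$ satisfies $\kappa(G)\ge T$ for all large $\ell$.
\end{lemma}
\begin{proof}
For $b\ge1/\rho$ large enough, $U$ contains the compact set
\[
K:=\Big\{e^{i\theta}(x+iy)\,\Big|\,\theta\in\R,\ x,y\in\R^n,\ \pi\big(|x|^2/\rho+b|y|^2\big)\le1\Big\}.
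\]
Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le T$ and $\chi=T$ on $K$. Then, for all $\theta,x,y$,
\begin{equation}\label{chi}
\chi\big(e^{i\theta}(x+iy)\big)\ge T-T\pi\big(|x|^2/\rho+b|y|^2\big).
\end{equation}

We write each loop $z\in E$ in a rotating frame:
\[
z(t)=e^{\pi ipt}w(t),\qquad w(t)=x(t)+iy(t)=\sum_{m\in\Z+\frac12}w_me^{2\pi imt},\qquad w_m=z_{m+p/2}.
\]
Applying \eqref{chi} at time $t$ with $\theta=\pi pt$, we obtain
\begin{equation}\label{AQ}
\A_G(z)\ge T+Q(z),
\end{equation}
where
\[
Q(z):=\pi\sum_m\Big(m+\frac p2-\varepsilon\Big)|w_m|^2-T\pi\Big(\frac{\|x\|_2^2}{\rho}+b\|y\|_2^2\Big).
\]
Let $m_0:=Tb$, and let $\widehat F\subset E$ be the real subspace defined by
\[
w_{-m}=\overline{w_m}\quad\text{for }0<m\le m_0,\qquad\qquad w_{-m}=0\quad\text{for }m>m_0 .
\]

We claim that $Q$ is positive definite on $\widehat F$. The components $w_me^{2\pi imt}+w_{-m}e^{-2\pi imt}$, for different $m>0$, are $Q$-orthogonal. So it is enough to consider one of them. If $m\le m_0$, the component is real. Then $y=0$, the terms $m|w_m|^2$ and $-m|w_{-m}|^2$ cancel, and
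\[
Q=\Big(\frac p2-\varepsilon-\frac T\rho\Big)\pi\|x\|_2^2=\varepsilon\pi\|x\|_2^2 .
\]
If $m>m_0$, then $Q\ge\pi(m+\frac p2-\varepsilon-Tb)|w_m|^2$, and the coefficient is positive. This proves the claim.

The shift $t\mapsto t+1/p$ multiplies $w_m$ by $-e^{2\pi im/p}$, so it preserves $\widehat F$. Take $\ell>m_0+p/2$ so large that $G\in\mathcal H$. Then $\widehat F=F\oplus W^+$, where $F:=\widehat F\cap V$. An element of $F$ is freely determined by its coefficients with $m>0$, that is, by its frequencies $j>p/2$. Moreover $q\ge Q$ on $V$, so $q$ is positive definite on $F$. Finally, for $z\in F$, \eqref{reduction} and \eqref{AQ} give
\[
a_G(z)\ge\inf_{w^+\in W^+}\A_G(z+w^+)\ge T .
\]
Lemma \ref{lemlink} now yields $\kappa(G)\ge T$.
\end{proof}

The second estimate concerns Hamiltonians adapted to $N(a)$. Like the upper bound of Gutt and Hutchings for concave toric domains \cite{GH18}, it compares the action of an orbit with its index.

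\begin{lemma}\label{lemup}
Let $a>0$, and let $g\colon[0,\infty)\to(-\infty,0]$ be smooth and concave, with $g=0$ on $[a,\infty)$ and $g'(0)>D/2+1$. Set
\[
H(z):=\varepsilon\pi|z|^2+\sum_{j=1}^ng(\pi|z_j|^2).
\]
Then $\kappa(H)\le\frac12n(p+1)\,a$ for all large $\ell$.
\end{lemma}
\begin{proof}
Put $f(I):=\varepsilon I+g(I)$. This function is concave, with $f'\ge\varepsilon$ and $f(a)>0$. The functional $\A_H$ is a sum of $n$ copies of the functional of the planar Hamiltonian $f(\pi|\zeta|^2)$, $\zeta\in\C$. We study a critical point $\zeta$ of one summand. In this planar problem the space $V^{\le0}$ has dimension $2(\ell+1)$.

Suppose first that $\zeta\equiv0$. The second order term of the functional is $\A(w)-f'(0)\pi\|w\|_2^2$. It is negative on the frequencies $j\le D/2+1$. For $\ell$ large, \eqref{hess} shows that the Morse index is at least $2(\ell+1)+D+2$.

Otherwise $\zeta(t)=\zeta_0e^{2\pi ivt}$, where $I:=\pi|\zeta_0|^2>0$ and $v:=f'(I)$ is an integer with $1\le v\le f'(0)$. By concavity, the critical value satisfies
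\begin{equation}\label{action}
vI-f(I)\le va-f(a)\le va .
\end{equation}
Write a variation of $\zeta$ as $(\zeta(t)/|\zeta_0|)\,w(t)$, with $w=x+iy$. The second order term of the functional is
\[
Q(w)=\A(w)+\gamma\|x\|_2^2=\int_0^1\big(x\dot y+\gamma x^2\big)\,dt,\qquad\gamma:=-2\pi If''(I).
\]
Here $0\le\gamma\le\gamma_0$ for a constant $\gamma_0>0$ that depends only on $g$.

The components of $w$ with frequencies $\pm m$, for different $m\ge1$, are $Q$-orthogonal. For each $m\ge1$ we choose among them a real two-dimensional subspace on which $Q$ is negative.
\begin{itemize}
\item If $\pi m>\gamma_0$, take the multiples of $e^{-2\pi imt}$. On them $Q\le(\gamma_0-\pi m)\|w\|_2^2$.
\item If $\pi m\le\gamma_0$, take $y$ in the span of $\cos2\pi mt$ and $\sin2\pi mt$, and $x=-\dot y/(2\gamma_0)$. Then $Q\le-\|\dot y\|_2^2/(4\gamma_0)$.
\end{itemize}
The frequencies $\pm m$ of $w$ correspond to the frequencies $v\pm m$ of the variation. Let $\ell>f'(0)+\gamma_0/\pi$. Then the subspaces with $1\le m\le\ell+v$ lie in $V$, and the remaining ones span $W^-$. By \eqref{hess}, the Morse index is at least
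\[
2(\ell+v)=2(\ell+1)+2(v-1).
\]

We now return to $\C^n$, with $\ell$ so large that also $H\in\mathcal H$. By Proposition \ref{propkappa}, $\kappa(H)$ is the value of a critical point of index at most $\nu+D$, where $\nu=2n(\ell+1)$. The index is the sum of the indices of the $n$ planar components, and each of these is at least $2(\ell+1)$. Hence no component vanishes, and the corresponding integers $v_1,\dots,v_n$ satisfy $2\sum_j(v_j-1)\le D$. By \eqref{action},
\[
\kappa(H)\le a\sum_jv_j\le a\Big(n+\frac D2\Big)=\frac{n(p+1)}2\,a .\qedhere
\]
\end{proof}

\begin{theorem}\label{thmcone}
If a neighborhood of $\mathcal C(\rho)$ embeds symplectically into $N(\delta)$, then $\delta\ge\rho/n$.
\end{theorem}
\begin{proof}
The set $\mathcal C(\rho)$ is compact and star-shaped. By the extension principle there are a compactly supported Hamiltonian isotopy $(\varphi_s)_{s\in[0,1]}$ and an open set $U\supset\mathcal C(\rho)$ such that $\varphi_1(U)\subset N(\delta)$. Let
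\[
C:=\sup_{z\in\C^n}\ \pi\big(|z|^2-|\varphi_1^{-1}(z)|^2\big)<\infty .
\]
Fix an odd prime $p$, a number $0<\varepsilon<\frac12$, and $a>\delta$. Let $T$, $\chi$ and $G$ be given by Lemma \ref{lemlow}. Choose $g$ as in Lemma \ref{lemup}, with the additional property $g(\delta)\le-T$, and let $H$ be the corresponding Hamiltonian.

The function $g$ is non-decreasing and non-positive. Hence $\sum_jg(\pi|z_j|^2)$ is non-positive everywhere, and it is at most $-T$ on $N(\delta)$. The function $\chi\circ\varphi_1^{-1}$ is at most $T$ and is supported in $N(\delta)$. Therefore
\[
\sum_jg(\pi|z_j|^2)\le-\chi\big(\varphi_1^{-1}(z)\big),\qquad\text{and so}\qquad H\le G\circ\varphi_1^{-1}+\varepsilon C .
\]
Take $\ell$ so large that both lemmas apply and that $G\circ\varphi_s^{-1}\in\mathcal H$ for all $s$. By Proposition \ref{propkappa},
\[
\Big(\frac p2-2\varepsilon\Big)\rho\le\kappa(G)=\kappa(G\circ\varphi_1^{-1})\le\kappa(H)+\varepsilon C\le\frac{n(p+1)}2\,a+\varepsilon C .
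\]
The constant $C$ does not depend on $\varepsilon$, $a$ or $p$. Letting $\varepsilon\to0$ and $a\to\delta$, we obtain
\[
\delta\ge\frac p{p+1}\cdot\frac\rho n .
\]
The theorem follows by letting $p\to\infty$.
\end{proof}

\begin{remark}
The constant in Theorem \ref{thmcone} is optimal. Indeed, for every $\rho'>\rho$ we have $\mathcal C(\rho)\subset B(\rho')\subset N(\rho'/n)$ by \eqref{EN}.
\end{remark}

We can now prove the two halves of the Main Theorem.

\begin{theorem}\label{thmLie}
For $n\ge2$ we have
\[
c_1(\Lie)=\dots=c_{n-1}(\Lie)=1,\qquad c_\Box(\Lie)\le\frac1{n-1},\qquad c^N(\Lie)=\frac2n .
\]
In particular, $c_\Box(\Lie)<c^N(\Lie)$ for $n\ge3$.
\end{theorem}
\begin{proof}
Proposition \ref{propEH}, with $m=0$ and $d=1$, gives $c_{n-1}(\Lie)\le1$. The inclusion $B(1)\subset\Lie$ gives $c_1(\Lie)\ge1$. The bound for $c_\Box$ then follows from \eqref{cubebound}.

By Lemma \ref{lemlie}, $\Lie$ is a neighborhood of $\mathcal C(\rho)$ for every $\rho<2$. Thus $c^N(\Lie)\ge2/n$ by Theorem \ref{thmcone}. Equality holds because $\Lie\subset B(2)\subset N(2/n)$.
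\end{proof}

\begin{theorem}\label{thmnear}
Let $n\ge3$. There is a sequence of strongly convex domains $\Omega_m\subset\C^n$ with real analytic boundary, invariant under multiplication by $e^{i\theta}$, such that $\partial\Omega_m$ converges to $\partial B(1)$ in the $C^\infty$ topology and $c_\Box(\Omega_m)<c^N(\Omega_m)$ for every $m\ge1$.
\end{theorem}
\begin{proof}
Let $d\sigma$ be the $O(n)$-invariant probability measure on the set of null unit vectors. For a positive integer $s$, define the complex norm
\[
\|z\|:=\frac{11}{10}\Big(\int|z\cdot\sigma|^{2s}\,d\sigma\Big)^{1/2s}.
\]
It is real analytic away from the origin. As $s\to\infty$, it converges to $\frac{11}{10}\|z\|_L$ uniformly on the unit sphere. Fix $s$ so large that $\|z\|\ge\|z\|_L$ for all $z$. By Lemma \ref{lemlie}, for real $x$ we have $\|x\|^2\le\beta|x|^2$, where $\beta:=121/200<2/3$.

Consider the domains
\[
\Omega'_m:=\big\{z\in\C^n\,\big|\,\pi\big(m|z|^2+\|z\|^2\big)<1\big\},\qquad\Omega_m:=\sqrt m\,\Omega'_m .
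\]
The gauge function of $\Omega_m$ is $\pi|z|^2+\frac\pi m\|z\|^2$. So $\Omega_m$ is strongly convex, real analytic and invariant under $e^{i\theta}$, and its boundary converges smoothly to $\partial B(1)$.

The domain $\Omega'_m$ is contained in the one of Proposition \ref{propEH} with $d=1$. It also contains $\mathcal C(\rho)$ for every $\rho<1/(m+\beta)$. Since $n\beta<2n/3\le n-1$, inequality \eqref{cubebound} and Theorem \ref{thmcone} give
\[
c_\Box(\Omega'_m)\le\frac1{nm+n-1}<\frac1{n(m+\beta)}\le c^N(\Omega'_m).
\]
Both capacities are multiplied by $m$ when we pass to $\Omega_m$.
\end{proof}

\section{Applications}\label{secapp}

Theorem \ref{thmLie} shows that no symplectic folding places the Lie ball in an ellipsoid of smaller volume than its circumscribed ball.

\begin{corollary}\label{corell}
Let $n\ge2$. If $\Lie$ embeds symplectically into $E(a_1,\dots,a_n)$, then
\[
\sum_{j=1}^n\frac1{a_j}\le\frac n2 .
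\]
In particular, the volume of the ellipsoid is at least that of $B(2)$.
\end{corollary}
\begin{proof}
The inequality follows from \eqref{EN} and $c^N(\Lie)=2/n$. By the inequality between the arithmetic and geometric means, it implies $a_1\cdots a_n\ge2^n$.
\end{proof}

This obstruction is not detected by the Ekeland-Hofer capacities, even if one uses all of them together with the volume.

\begin{corollary}
Let $n\ge5$ and $1<R<2(n-2)/n$, and let $Z:=E(R,\dots,R,\infty,\infty)$. Then $c_k(\Lie)<c_k(Z)$ for every $k\ge1$, but $\Lie$ does not embed symplectically into $Z$.
\end{corollary}
\begin{proof}
Proposition \ref{propEH} with $m=0$ gives, after rescaling, $c_{(n-2)d+1}(\Lie)\le d$ for every $d\ge1$. Hence
\[
c_k(\Lie)\le\Big\lceil\frac k{n-2}\Big\rceil<R\Big\lceil\frac k{n-2}\Big\rceil=c_k(Z).
\]
Since $(n-2)/R>n/2$, Corollary \ref{corell} excludes an embedding.
\end{proof}

\begin{remark}
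The same estimate gives $\limsup_{k\to\infty}c_k(\Lie)/k\le1/(n-2)$. For $n\ge5$, the asymptotic slope of the Ekeland-Hofer capacities of a convex domain can therefore be strictly smaller than $c^N$. For convex or concave toric domains, the corresponding slope of the Gutt-Hutchings capacities equals $c_\Box$ \cite{GH18}, and hence $c^N$ \cite{GPR}.
\end{remark}

Finally, the gap between the two capacities distinguishes our domains from the toric ones.

\begin{corollary}
For $n\ge3$, neither $\Lie$ nor any of the domains $\Omega_m$ of Theorem \ref{thmnear} is symplectomorphic to the interior of a monotone toric domain.
\end{corollary}
\begin{proof}
The capacities $c_\Box$ and $c^N$ are invariant under symplectomorphisms, and they agree on monotone toric domains \cite{GPR}.
\end{proof}

\end{document}
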